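# Compact supersymmetric solutions of the heterotic equations of motion in dimension five: classification and existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Ivanov, Ugarte and Villacampa solved the five-dimensional heterotic equations of motion with constant dilaton and non-zero flux on Heisenberg nilmanifolds. We determine all closed 5-manifolds that carry such a solution. The simply connected ones are exactly $\#_k(S^2\times S^3)$ with $3\le k\le 21$. We settle their open problem by showing that the Reeb orbits are closed, except on flat tori. We also show that their geometry is locally the only one with non-zero flux that solves the equations with the connection $\nabla^+$, and we decide when the anomaly equation has an exact solution with the Hull connection $\nabla^-$.

## 1. Introduction

### 1.1 The equations

Throughout, $M$ is a closed connected 5-manifold and $\alpha'>0$. An $SU(2)$-structure $(\eta,F_1,F_2,F_3)$, with metric $g$, is given in local orthonormal coframes by
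$$\eta=e^5,\quad F_1=e^{12}+e^{34},\quad F_2=e^{13}+e^{42},\quad F_3=e^{14}+e^{23}.$$
Let $\xi$ be the Reeb field dual to $\eta$, and let $\mathcal H=\ker\eta$. A form is *horizontal* if its contraction with $\xi$ vanishes, and *basic* if it is also $\xi$-invariant. Horizontal 2-forms split into self-dual and anti-self-dual parts, $\Lambda^+\oplus\Lambda^-$.

A metric connection $A$ on a Euclidean vector bundle is an *instanton* if its curvature forms $\Omega^i_j$ lie in $\Lambda^-$. As in [FIUV], we normalise the Pontryagin term by $Q(A)=\sum_{i<j}\Omega^i_j\wedge\Omega^i_j$.

A **solution** consists of an $SU(2)$-structure, a dilaton $\phi$, a gauge connection $A$ and a metric connection $\nabla$ on $TM$ such that
$$dF_p=2\,d\phi\wedge F_p,\qquad \xi(\phi)=0,\qquad d\eta\in\Lambda^-,\tag{1}$$
$$A\text{ is an instanton},\qquad dH=\tfrac{\alpha'}4\big(Q(\nabla)-Q(A)\big),\tag{2}$$
$$\nabla\text{ is an instanton}.\tag{3}$$
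The flux $H$ is given in (5) below. Equations (1) and (2) are the Killing spinor equations and the anomaly cancellation. When they hold, the heterotic equations of motion are equivalent to (3); see [FIUV, Theorem 3.1] and [Iv, Theorem 1.1 and §2.1]. As in those papers, we treat these equations as an exact system and impose no flux quantisation.

Put $u=e^{2\phi}$, $\omega_p=u^{-1}F_p$ and $\Theta=d\eta$. Then (1) says that $u$ is basic and
$$d\omega_p=0,\qquad \Theta\in\Lambda^-.\tag{4}$$
We call an $SU(2)$-structure $(\eta,\omega_p)$ satisfying (4) a **background**. It is **twisted** if $\Theta\not\equiv0$. Let $g_T$ and $*$ be its metric and Hodge star on $\mathcal H$. The metric and flux of [FIUV] are
$$g=g_u=u\,g_T+\eta^2,\qquad H=\eta\wedge\Theta-*du,\tag{5}$$
and $\nabla^\pm=\nabla^g\pm\frac12H$. For constant dilaton, $H\neq0$ exactly when the background is twisted.

### 1.2 Previous results

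The main theorem of [FIUV] (Theorem 4.4) gives solutions with constant dilaton, $H\ne0$, non-flat $A$ and $\nabla=\nabla^+$. They live on quotients of the Heisenberg group $H(2,1)$, with
$$de^1=\dots=de^4=0,\qquad de^5=a(e^{12}-e^{34})+b(e^{13}+e^{24})+c(e^{14}-e^{23}).\tag{6}$$
That paper asks (Remark 1.1 and §5) whether (1) has compact solutions with non-closed Reeb orbits. The other relevant results I know are the following.

* Regular compact solutions of (1) are circle bundles over a torus or a K3 surface [FI]; see also [GMW]. Circle bundles over K3 are studied as string vacua in [IMP].
* Garcia-Fernandez [GF] solved the equations with an instanton $\nabla$ on torus bundles over smooth K3 surfaces. The dilaton is obtained from a Poisson equation. A seven-dimensional orbifold version is in [FGM2].
* Extending Fu–Yau [FY] and Fino–Grantcharov–Vezzoni [FGV], Fino–Grantcharov–Medel [FGM1] solved the Hull–Strominger system with the Chern connection on manifolds $S^1\times\#_k(S^2\times S^3)$ and $\#_r(S^2\times S^4)\,\#_{r+1}(S^3\times S^3)$. Their examples go down to $k=4$ and $r=5$, and they note that their surfaces do not give the smaller cases. (Their upper limits are printed as 22. Their formulas $k=b_2(X)-1$ and $r=b_2(X)-2$, for a K3 orbifold $X$, give 21 and 20.)
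* The Hull connection on torus bundles over smooth K3 surfaces is treated within the $\alpha'$-expansion in [MMS].

I know of no earlier compact five-dimensional solution with constant dilaton and $H\neq0$ that is not locally of the form (6).

### 1.3 New results

**Theorem 1 (structure).** *Let $(\eta,\omega_p)$ be a background on $M$.*

*(a) Suppose $\xi$ has a non-closed orbit. Then $\Theta=0$, and $M$ is a flat torus on which the background is parallel. Every solution over this background has $H=0$ and flat $\nabla$ and $A$.*

*(b) Otherwise $\xi$ generates a circle action. The quotient $X=M/S^1$ is a compact hyperkähler 4-orbifold with only $A_n$ singularities, and $\eta$ is a constant multiple of an anti-self-dual connection form. Conversely, every such circle orbibundle with smooth total space gives a background.*

*(c) If the background is twisted, exactly one of the following holds.*

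* *$X$ is flat, and a cover of $M$ of degree $1,2,3,4$ or $6$ is a nilmanifold with the structure (6).*
* *$X$ is not flat, $\pi_1(M)$ is finite, and the universal cover of $M$ is diffeomorphic to $\#_k(S^2\times S^3)$ with $3\le k\le21$.*

Let $D$ be the transverse Levi-Civita connection of $g_T$, extended by $D\xi=0$. Let $J_p$ be the skew endomorphism corresponding to $\omega_p$.

**Theorem 2 (existence).** *Every twisted background carries, for every $\alpha'>0$, solutions with constant dilaton, $H\ne0$ and non-flat $A$. Explicitly, one can take*
$$\nabla=D+t\,\eta\otimes J_1,\qquad A=D+s\,\eta\otimes J_1,\qquad t^2-s^2=2/\alpha',\quad s\neq0.$$

Hence $M$ carries a solution with constant dilaton and non-zero flux if and only if it is the total space of a circle orbibundle, with a non-flat anti-self-dual connection, over a compact hyperkähler 4-orbifold.

**Theorem 3 (simply connected manifolds).** *A simply connected $M$ carries a solution if and only if $M\cong\#_k(S^2\times S^3)$ with $3\le k\le21$. For every $\alpha'>0$, each of these nineteen manifolds carries infinitely many solutions as in Theorem 2 whose Reeb circle actions are pairwise inequivalent. The Reeb action is free exactly when $k=21$.*

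The next theorem shows that $\nabla^+$ cannot be used in Theorems 2 and 3. Norms and integrals refer to $g_1=g_T+\eta^2$.

**Theorem 4 (the connections $\nabla^\pm$).** *Fix a background.*

*(a) Let $u>0$ be basic, with $H\neq0$. Then $\nabla^+$ is an instanton if and only if $u$ is constant and $g_T$ is flat. So the $SU(2)$-structure of every compact solution with $\nabla=\nabla^+$ and $H\ne0$ is finitely covered by (6).*

*(b) Let $A$ be an instanton. There is a dilaton for which (1) and (2) hold with $\nabla=\nabla^-$ if and only if*
$$\int_M|\Theta|^2=\frac{\alpha'}4\int_M\big(|R^D|^2-|F^A|^2\big).\tag{7}$$
*On a twisted background, some non-flat instanton satisfies (7) if and only if $\alpha'\int|R^D|^2>4\int|\Theta|^2$. When $X$ is not flat, this holds after multiplying $\eta$ by a small constant.*

Part (b) concerns supersymmetry and the exact anomaly equation. It does not assert (3).

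Finally, our orbifolds supply the cases $k=3$ and $r=3,4$ missing from [FGM1].

**Corollary 5.** *For $3\le k\le21$ and $3\le r\le20$, the manifolds $S^1\times\#_k(S^2\times S^3)$ and $\#_r(S^2\times S^4)\,\#_{r+1}(S^3\times S^3)$ carry solutions of the Hull–Strominger system with the Chern connection and some $\alpha'>0$. For every $\alpha'>0$ they also carry solutions with constant dilaton and a unitary instanton on the tangent bundle.*

Several ideas come from elsewhere. Theorems 1 and 3 are anti-self-dual counterparts of results on null Sasakian 5-manifolds [BG, CMST], where $d\eta$ is self-dual. The diffeomorphism type of simply connected Seifert bundles over K3 orbifolds is due to Kollár [Ko]; we include the short argument. Adding multiples of $\eta$ to a connection is the device of [FIUV]. Lotay and Sá Earp [LS] used related deformations to obtain approximate solutions in dimension seven. The large-volume argument for Theorem 4(b) is in the spirit of [LY, FY].

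## 2. Transverse geometry

Fix a background and put $\nu=\frac12\omega_1^2$. We use the norm $|\beta|^2=\sum_{i<j}\beta_{ij}^2$ on 2-forms, and $|F^A|^2=\sum_{i<j}|\Omega^i_j|^2$. We identify 2-forms with skew endomorphisms by $g_1(\beta Y,Z)=\beta(Y,Z)$, and vectors with covectors by $g_1$.

The forms $\omega_p$ and $\Theta$ are closed and horizontal, hence basic. So the flow of $\xi$ preserves the background, and the local leaf spaces are hyperkähler. Their Levi-Civita connections pull back to the connection $D$ on $\mathcal H$.

Extended by $D\xi=0$, this connection preserves $g_1$ and the $J_p$, and has torsion $\Theta\otimes\xi$. Its curvature $R^D$ is that of a hyperkähler 4-manifold, so it is a symmetric trace-free endomorphism of $\Lambda^-$. In particular, $D$ is an instanton and $g_T$ is Ricci-flat.

If $\gamma$ is a basic 3-form, then $\Theta\wedge\gamma=0$, because it is a horizontal 5-form. Stokes' theorem gives
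$$\int_M\eta\wedge d\gamma=0.\tag{8}$$

Let $\Delta=\operatorname{div}\operatorname{grad}$ be the Laplacian of $g_1$. The Reeb orbits are geodesics, so $d{*}df=(\Delta f)\nu$ for basic $f$. Since $\Delta$ commutes with the flow, it is invertible on basic functions of mean zero. From (5),
$$dH=-(\Delta u+|\Theta|^2)\,\nu.\tag{9}$$

Multiplication by $u^{-1/2}$ on $\mathcal H$, together with the identity on $\xi$, is an isometry $(TM,g_1)\to(TM,g_u)$. We use it to regard $g_u$-metric connections as $g_1$-metric connections. This changes neither $Q$ nor the instanton condition.

An instanton has $Q(A)=-|F^A|^2\nu$. So for instantons $\nabla$ and $A$, the anomaly equation is the familiar Poisson equation (compare [GMW, GF])
$$\Delta u+|\Theta|^2=\tfrac{\alpha'}4\big(|R^\nabla|^2-|F^A|^2\big).\tag{10}$$

## 3. Proof of Theorem 1

### Parts (a) and (b)

The closure of the flow of $\xi$ in the isometry group of $g_1$ is a torus $T$ that preserves the background. Suppose $\dim T\ge2$. Choose $K\in\operatorname{Lie}(T)$ that is not a constant multiple of $\xi$, and write $K=h\xi+V$ with $V\in\mathcal H$. Both $h$ and $V$ are $\xi$-invariant, and $\mathcal L_K\eta=0$ gives
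$$dh=-V\lrcorner\,\Theta.\tag{11}$$

The field $V$ projects to a Killing field on each local leaf space. These spaces are Ricci-flat, so Bochner's formula reads $\frac12\Delta|V|^2=|DV|^2$. Integrating over $M$ gives $DV=0$. If $V=0$, then $h$ is constant by (11), contrary to the choice of $K$. Hence $V$ vanishes nowhere.

The form $\Theta$ is closed and anti-self-dual, so it is transversely coclosed. Since $V$ is parallel, the divergence of (11) gives $\Delta h=0$. Thus $h$ is constant and $V\lrcorner\,\Theta=0$. A non-zero anti-self-dual form on $\mathbb R^4$ is non-degenerate, so $\Theta\equiv0$.

Now $D$ is torsion-free, and $\xi,V,J_1V,J_2V,J_3V$ is a parallel frame. Therefore $M$ is a flat torus and the background is parallel. Since $\dim T\geq 2$, the vector $\xi$ is not proportional to a lattice vector.

Let $A$ be any instanton on this torus, and let $c$ be the mean of $|F^A|^2$. Averaging over translations shows that $Q(A)$ is cohomologous to the constant form $-c\,\nu=-c\,\xi\lrcorner\,\mathrm{vol}$. By Chern–Weil theory, the class $[Q(A)]/\pi^2$ is rational. If $c\ne0$, this makes $\xi$ proportional to a lattice vector. So every instanton is flat. For a solution, (10) now gives $\Delta u=0$, and hence $H=0$.

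If $\dim T=1$, the flow is a locally free action of the circle $T$, and all orbits are closed. This completes (a).

In this case the isotropy groups are finite cyclic and act faithfully on $\mathcal H$ through $SU(2)$. So $X$ has only isolated $A_n$ points, and the $\omega_p$ descend to a hyperkähler triple. The form $\eta$ is invariant with $\eta(\xi)=1$, so it is a multiple of a connection form. The converse is immediate from (4). This proves (b).

### Two lemmas

Write $X^0$ for the smooth locus of $X$, so that $\pi_1^{\rm orb}(X)=\pi_1(X^0)$. Let $S\to X$ be the minimal resolution for one of the complex structures. Let $e(X)$ be the orbifold Euler number. It is multiplicative under orbifold coverings and vanishes if $X$ is flat.

**Lemma 6.** *Let $X$ be a compact hyperkähler 4-orbifold with singular points of types $A_{n_i}$. Either $X$ is a flat quotient of $\mathbb R^4$, or the following hold: $X$ is not flat, $\pi_1(X^0)$ is finite, $S$ is a K3 surface, and*
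$$e(X)=24-\sum_i\Big(n_i+1-\frac1{n_i+1}\Big)\le24.$$

*Proof.* By the orbifold Cheeger–Gromoll theorem [BZ], the universal orbifold cover is isometric to $\mathbb R^l\times Y$ with $Y$ compact. If $l\ge1$, a parallel vector field and its images under the $J_p$ form a parallel frame, so the cover is $\mathbb R^4$.

If $l=0$, the orbifold fundamental group is finite, so $X$ is not flat. Then $b_1(S)=b_1(X)=0$. The resolution is crepant, so $K_S$ is trivial and $S$ is a K3 surface. Each exceptional chain has Euler number $n_i+1$, which gives the formula. ∎

Suppose $S$ is a K3 surface. Let $C_1,\dots,C_\rho$ be the exceptional curves, let $E$ be their union, and let $R\subset H_2(S;\mathbb Z)$ be their span. Duality gives $H_j(S,X^0)\cong H^{4-j}(E)$. Since $H^1(E)=0$, we obtain the exact sequence
$$0\to H_2(X^0)\to H_2(S)\xrightarrow{\;x\mapsto(x\cdot C_j)_j\;}\mathbb Z^\rho\to H_1(X^0)\to0.\tag{12}$$
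In particular, $H_2(X^0)=R^\perp$ is free of rank $22-\rho$.

**Lemma 7.** *Suppose also that $\pi_1(X^0)=1$. Let $M\to X$ be a circle orbibundle with smooth total space, and let $c_1$ be its Chern class over $X^0$. Then $\pi_1(M)$ is cyclic, and there is an exact sequence*
$$0\to H_2(M)\to R^\perp\xrightarrow{\,c_1\,}\mathbb Z\to H_1(M)\to0.$$

*Proof.* Removing the exceptional orbits, which have codimension four, changes neither $\pi_1(M)$ nor $H_2(M)$. What remains is an ordinary circle bundle over $X^0$. Apply its homotopy and Gysin sequences. ∎

### Part (c)

Suppose $X$ is flat. By Bieberbach's theorem $X=T^4/G$, where $G\subset SU(2)$ is the point group. The lift of $\Theta$ to $T^4$ is harmonic, hence constant. So the pulled-back circle bundle has a global coframe satisfying (6), and it is a compact quotient of $H(2,1)$.

The group $G$ fixes $\Theta\neq0$ in the adjoint representation $\Lambda^-$. It therefore lies in a circle and is cyclic. A generator has eigenvalues $\zeta,\zeta,\bar\zeta,\bar\zeta$ and integral trace, so its order is $1,2,3,4$ or $6$.

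Suppose $X$ is not flat. By Lemma 6, a generic orbit generates a subgroup of finite index in $\pi_1(M)$. Pass to the corresponding finite cover. If its fundamental group were infinite, there would be a closed invariant 1-form $\theta$ with $\theta(\xi)=1$. Then $(\eta-\theta)\wedge\Theta$ would be basic, with differential $-|\Theta|^2\nu$. This contradicts (8). So $\pi_1(M)$ is finite.

We may now assume that $M$ is simply connected. Then $\pi_1(X^0)=1$, and Lemma 7 shows that $H_2(M)$ is free of rank
$$k=21-\rho.\tag{13}$$
The manifold $M$ is spin, because it has an $SU(2)$-structure. By Smale's theorem [Sm], a closed simply connected spin 5-manifold with $H_2=\mathbb Z^k$ is diffeomorphic to $\#_k(S^2\times S^3)$.

Finally, as observed in [FIUV], the forms $\eta\wedge\omega_q$ are closed and $\int\omega_p\wedge\eta\wedge\omega_q=2\delta_{pq}\operatorname{Vol}(M)$. So $k\ge3$. ∎

## 4. Solutions on a given background

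**Proof of Theorem 2.** Since $DJ_1=0$, the metric connection $D+t\,\eta\otimes J_1$ has curvature
$$R^t=R^D+t\,\Theta\otimes J_1.$$
Both terms are anti-self-dual as 2-forms, so this connection is an instanton. The values of $R^D$ lie in $\Lambda^-$, whereas $J_1\in\Lambda^+$ and $|J_1|^2=2$. Hence, at every point,
$$|R^t|^2=|R^D|^2+2t^2|\Theta|^2.$$
For constant $u$, equation (10) becomes $|\Theta|^2=\frac{\alpha'}2(t^2-s^2)|\Theta|^2$. This holds by the choice of $s$ and $t$. The flux $H=\eta\wedge\Theta$ is non-zero, and $A$ is non-flat because $s\ne0$. ∎

These connections preserve the almost contact metric structure $(g,\xi,J_1)$. All other solutions can also be described in terms of data on $X$.

**Proposition 8.** *Fix a background with closed orbits and quotient map $\pi:M\to X$.*

*(a) The unitary instantons on $M$, which include the complexifications of real instantons, are exactly the sums $\bigoplus_j(\pi^*A_j+it_j\eta)$. Here $t_j\in\mathbb R$, and the $A_j$ are anti-self-dual connections on Hermitian orbibundles over $X$.*

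*(b) Instantons $\nabla$ on $(TM,g_1)$ and $A$ belong to a solution if and only if $\int|\Theta|^2=\frac{\alpha'}4\int(|R^\nabla|^2-|F^A|^2)$. In that case $e^{2\phi}$ is unique up to an additive constant.*

*Proof.* (a) Let $\ell$ be the period of the flow. Since $\xi\lrcorner F^A=0$, parallel transport along the flow preserves $A$. Its time-$\ell$ map is therefore a parallel unitary automorphism. Write its eigenvalues as $e^{-i\ell t_j}$.

On the $j$-th eigenbundle, $A-it_j\eta$ is an instanton whose time-$\ell$ transport is the identity. This transport lifts the circle action, so the bundle and the connection descend to the orbifold $X$. The converse is clear.

(b) This is the solvability condition for (10). Adding a large constant makes $u$ positive. ∎

## 5. Proof of Theorem 3

A background on a simply connected $M$ is twisted. Otherwise $\eta$ would be exact and nowhere zero on a closed manifold. So Theorem 1 gives the necessity of the condition, and (13) gives the assertion about free actions.

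For existence, fix $n=21-k\in\{0,\dots,18\}$ and an integer $m\ge2$. We construct a twisted background over a non-projective K3 orbifold with a single $A_n$ point. For $n=0$ the base is smooth, and the steps concerning the singular point are omitted.

**Step 1: a lattice.** Let $N$ have basis $r_0,\dots,r_n$, with
$$r_0^2=-2m,\qquad r_j^2=-2\ \ (j\ge1),\qquad r_j\cdot r_{j+1}=1\ \ (0\le j<n),$$
and all other products zero. For $x=\sum x_jr_j$,
$$-x^2=(2m-1)x_0^2+\sum_{j=0}^{n-1}(x_j-x_{j+1})^2+x_n^2.$$
So $N$ is even and negative definite. Its vectors of square $-2$ all lie in $R=\langle r_1,\dots,r_n\rangle$, a root lattice of type $A_n$. The Gram matrix of $N$ has an $n\times n$ minor equal to 1, so $N^*/N$ is cyclic.

Let $\mathbb L$ be the K3 lattice, which is even and unimodular of signature $(3,19)$. We use Nikulin's theorem [Ni, Corollary 1.12.3] in the following form:

> An even negative definite lattice of rank $d\le19$, whose discriminant group has fewer than $22-d$ generators, embeds primitively in $\mathbb L$.

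Fix such an embedding of $N$. Primitivity and unimodularity imply that
$$\mathbb L\to\mathbb Z^{n+1},\qquad x\mapsto(x\cdot r_0,\dots,x\cdot r_n),\quad\text{is surjective.}\tag{14}$$

**Step 2: a K3 surface.** The space $N^\perp_{\mathbb R}$ has signature $(3,18-n)$. Choose a positive 2-plane $P$ in it with $P^\perp\cap\mathbb L=N$. Such a plane exists because each of the countably many $x\in\mathbb L\setminus N$ excludes only a null set of planes.

By surjectivity of the period map [Hu, Ch. 7], there is a marked K3 surface $S$ with period plane $P$. Its Néron–Severi lattice is $N$. The smooth rational curves on $S$ form a base of the root system of $R$. After changing the marking by an element of the Weyl group, they form a chain $C_1,\dots,C_n$ with classes $r_1,\dots,r_n$.

Contract this chain. We obtain a complex orbifold $X$ with one $A_n$ point and a nowhere vanishing holomorphic 2-form. We have
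$$H^2(X;\mathbb R)\cong H^2(X^0;\mathbb R)=\mathbb L_{\mathbb R}/R_{\mathbb R}\cong R^\perp_{\mathbb R}.$$

**Step 3: a hyperkähler metric.** Choose $\kappa$ in the positive cone of $S$ and orthogonal to $N$. We claim that $\kappa$ is an orbifold Kähler class on $X$.

Take $Z\in R_{\mathbb R}$ with $Z\cdot r_j=1$ for $1\le j\le n$. For small $\varepsilon>0$, the class $\kappa+\varepsilon Z$ lies in the positive cone and is positive on every smooth rational curve. It therefore contains a Kähler form [Hu, Ch. 8, Theorem 5.2].

Lift this form to a punctured uniformising ball at the singular point. It extends across the origin as a closed positive current. So it equals $i\partial\bar\partial\varphi$, where $\varphi$ is invariant and plurisubharmonic, and is smooth and strictly plurisubharmonic away from $0$. Replace $\varphi$ by a regularised maximum of
$$\varphi+\delta\chi\log|z|^2\qquad\text{and}\qquad|z|^2-C.$$
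Here $\chi$ is a radial cut-off equal to 1 near $0$, $\delta>0$ is small, and $C$ is large. The new potential is smooth and strictly plurisubharmonic. It equals $|z|^2-C$ near $0$ and $\varphi$ near the boundary. This gives an orbifold Kähler form whose class on $X^0$ is unchanged, which proves the claim.

By the orbifold Calabi–Yau theorem (see [KT]), $\kappa$ contains a Ricci-flat orbifold Kähler metric. This metric is hyperkähler, and the classes of its self-dual harmonic forms span $P\oplus\mathbb R\kappa$.

**Step 4: the circle bundle.** Let $L\to S$ be the line bundle with $c_1(L)=r_0$. The link $\Sigma=S^3/\mathbb Z_{n+1}$ of the singular point satisfies
$$\operatorname{Hom}(\mathbb Z_{n+1},U(1))\cong H^2(\Sigma;\mathbb Z)\cong R^*/R.$$
So $L|_{X^0}$ extends to an orbifold line bundle on $X$, with isotropy character $c_1(L|_\Sigma)$.

This character is represented by the functional $(r_0\cdot r_j)_{j\geq 1}=(1,0,\dots,0)$, which generates $R^*/R$. It is therefore faithful, and the unit circle orbibundle $M$ is a smooth manifold.

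The real Chern class of $M\to X$ is the orthogonal projection $\bar r_0$ of $r_0$ to $R^\perp_{\mathbb R}$. It satisfies
$$\bar r_0^{\,2}=-2m+\frac n{n+1}\ne0.\tag{15}$$
Since $\bar r_0\in N_{\mathbb R}$, it is orthogonal to $P\oplus\mathbb R\kappa$. Its harmonic representative is therefore anti-self-dual. A connection with harmonic curvature defines a twisted background on $M$.

**Step 5: simple connectivity.** By (12) and (14), $H_1(X^0)=0$. Also
$$e(X)=23-n+\frac1{n+1}>5.$$
So $X$ is not flat, and by Lemma 6 the group $\pi_1(X^0)$ has finite order $d$. Applying Lemma 6 to the universal orbifold cover gives $5d<d\,e(X)\le24$, so $d\le4$. Groups of order at most four are abelian. Hence $\pi_1(X^0)=H_1(X^0)=0$.

By (14), some $x\in R^\perp$ has $x\cdot r_0=1$. Lemma 7 then shows that $M$ is simply connected, with $H_2(M)=N^\perp$. By Theorem 1 and (13), $M\cong\#_{21-n}(S^2\times S^3)$.

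Theorem 2 now supplies the solutions. The absolute value of (15) is an invariant of the circle action, so different values of $m$ give inequivalent actions. ∎

## 6. Proof of Theorem 4

Let $Y,Z$ be horizontal $\xi$-invariant vector fields. The Koszul formula for $g=g_u$ gives
$$\nabla^g_YZ=D_YZ+Y(\phi)Z+Z(\phi)Y-g_T(Y,Z)\operatorname{grad}\phi-\tfrac12\Theta(Y,Z)\xi,$$
$$\nabla^g_Y\xi=\nabla^g_\xi Y=\tfrac1{2u}\Theta Y,\qquad\nabla^g_\xi\xi=0.$$
Add $\pm\frac12H$, use the identity $Y\lrcorner*d\phi=*(d\phi\wedge Y)$, and apply the isometry of §2. We obtain $\nabla^\pm=D+a^\pm$, where
$$a^+(Y)=2(d\phi\wedge Y)^-,\qquad a^+(\xi)=u^{-1}\Theta,\tag{16}$$
$$a^-(Y)=2(d\phi\wedge Y)^++u^{-1/2}\,\eta\wedge(Y\lrcorner\,\Theta),\qquad a^-(\xi)=0.\tag{17}$$
On the right-hand sides, superscripts denote projection to $\Lambda^\pm$.

### Part (a)

Write $a^+=b+\eta\otimes\Phi$, with $b$ horizontal and $\Phi=u^{-1}\Theta$. Put $B=D+b$. Then
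$$R^{\nabla^+}=R^B+\Theta\otimes\Phi-\eta\wedge B\Phi,\qquad R^B=R^D+d^Db+b\wedge b,$$
and $R^B$ is horizontal. So $\nabla^+$ is an instanton if and only if $R^B$ vanishes on $\Lambda^+$ and $B\Phi=0$.

For a symmetric endomorphism $U$ of $\mathcal H$, define
$$\mathcal S_U(Y\wedge Z)=2(UY\wedge Z+Y\wedge UZ)^-.$$
In an oriented orthonormal frame, put $\sigma_1=e^{12}-e^{34}$, $\sigma_2=e^{13}+e^{24}$ and $\sigma_3=e^{14}-e^{23}$. If $U=\operatorname{diag}(p_1,\dots,p_4)$, then
$$\mathcal S_U(e^{12}+e^{34})=(p_1+p_2-p_3-p_4)\sigma_1,$$
and similarly for the other two self-dual basis forms. So $\mathcal S_U$ vanishes on $\Lambda^+$ exactly when $U$ is a multiple of the identity.

By (16), $d^Db=\mathcal S_{Dd\phi}$. For the quadratic term, choose the frame at a point so that $d\phi=\lambda e^1$. Then $b(e_1)=0$ and $b(e_{j+1})=\lambda\sigma_j$. Hence
$$(b\wedge b)(e^{12}+e^{34})=\lambda^2[\sigma_2,\sigma_3]=-2\lambda^2\sigma_1=-2\,\mathcal S_{d\phi\otimes d\phi}(e^{12}+e^{34}).$$
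The same holds after cyclically permuting $e^2,e^3,e^4$. Therefore, on $\Lambda^+$,
$$R^B=\mathcal S_U,\qquad U=Dd\phi-2\,d\phi\otimes d\phi=-\frac{Ddw}{2w},\qquad w=e^{-2\phi}.$$

Suppose $\nabla^+$ is an instanton. Then $Ddw=\frac14(\Delta w)g_T$. Taking the divergence and using Ricci-flatness gives $d\Delta w=\frac14d\Delta w$. So $\Delta w$ is constant, hence zero, and $u$ is constant.

Now $b=0$, so the condition $B\Phi=0$ says $D\Theta=0$. Moreover $\Theta\neq0$, because $H\ne0$. The values of $R^D$ commute with $\Theta$, so they lie in $\mathbb R\Theta$. A symmetric trace-free endomorphism of rank at most one is zero. Hence $g_T$ is flat.

Conversely, suppose $u$ is constant and $g_T$ is flat. Then $\Theta$ is parallel, by the proof of Theorem 1(c). So $R^{\nabla^+}=u^{-1}\Theta\otimes\Theta$, and $\nabla^+$ is an instanton. The last assertion of (a) follows from Theorem 1(c). ∎

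### Part (b)

In a $\xi$-invariant orthonormal frame, the connection matrix of $D$ and the matrix $a^-$ consist of basic forms. The Chern–Simons transgression between $D$ and $D+a^-$ is therefore a globally defined basic 3-form. By (8),
$$Q(\nabla^-)-Q(D)=\mathcal E(u)\,\nu,\qquad\int_M\mathcal E(u)=0,\tag{18}$$
where $\mathcal E(u)$ is a basic function. In particular, the anomaly equation has no component involving $\eta$. By (9), it is the scalar equation
$$\Delta u+\tfrac{\alpha'}4\mathcal E(u)=f,\qquad f:=\tfrac{\alpha'}4\big(|R^D|^2-|F^A|^2\big)-|\Theta|^2.\tag{19}$$
Integration shows that (7) is necessary.

Assume (7), so that $f$ has mean zero. Put $u=\varepsilon^{-2}+v$. Then (17) becomes
$$a^-(Y)=\frac{\varepsilon^2}{1+\varepsilon^2v}(dv\wedge Y)^++\frac{\varepsilon}{\sqrt{1+\varepsilon^2v}}\;\eta\wedge(Y\lrcorner\,\Theta).$$
This expression extends smoothly through $\varepsilon=0$, where it vanishes. The form $Q(D+a^-)$ involves only $a^-$ and its first derivatives. Hence
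$$\mathcal E(u)=G(\varepsilon,x,v,dv,Ddv),$$
where $G$ is smooth on the region $1+\varepsilon^2v>0$ and vanishes identically at $\varepsilon=0$.

Fix $0<\gamma<1$. Let $\mathcal B^j$ be the Banach space of $\xi$-invariant $C^{j,\gamma}$ functions of mean zero. Let $v_0$ be the smooth solution of $\Delta v_0=f$ in $\mathcal B^2$. Near $(0,v_0)\in\mathbb R\times\mathcal B^2$, define
$$\Psi(\varepsilon,v)=\Delta v+\tfrac{\alpha'}4G(\varepsilon,x,v,dv,Ddv)-f.$$
The argument for (18) applies for either sign of $\varepsilon$, and it extends to $v\in\mathcal B^2$ by $C^2$-approximation. So $\Psi$ is a smooth map into $\mathcal B^0$.

We have $\Psi(0,v_0)=0$. The derivative in $v$ at this point is the isomorphism $\Delta:\mathcal B^2\to\mathcal B^0$. The implicit function theorem gives solutions $v_\varepsilon$, with $v_\varepsilon\to v_0$ in $C^{2,\gamma}$.

For small $\varepsilon>0$, the equation $\Psi=0$ is elliptic on $M$ at $v_\varepsilon$, because its symbol is close to that of $\Delta$. So $v_\varepsilon$ is smooth by Schauder theory. The function $u=\varepsilon^{-2}+v_\varepsilon$ is positive and solves (19).

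It remains to prove the last two assertions. If a non-flat $A$ satisfies (7), then $\alpha'\int|R^D|^2>4\int|\Theta|^2$. Conversely, the connection $A=d+is\eta$ on the trivial bundle with fibre $\mathbb C=\mathbb R^2$ is an instanton with $|F^A|^2=s^2|\Theta|^2$. On a twisted background satisfying the strict inequality, it satisfies (7) for some $s\neq0$.

Finally, replacing $\eta$ by $c\eta$ multiplies $|\Theta|^2$ by $c^2$ and leaves $|R^D|^2$ unchanged. ∎

## 7. Proof of Corollary 5

Take $m=2$ in §5. The product $S^1\times M$ is a $T^2$-orbibundle over $X$ with anti-self-dual curvature. This gives the first family of manifolds.

For the second family, let $n=20-r\le17$. Repeat §5 with the Néron–Severi lattice $N'=N\oplus\mathbb Zr'$, where $r'^2=-4$, and with $\kappa\perp N'$. This lattice has the same roots as $N$. Its rank is at most 19 and its discriminant group has at most two generators, so Nikulin's theorem applies.

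As before, $r_0$ gives $M\cong\#_{r+1}(S^2\times S^3)$ with $H_2(M)=N^\perp$. The class $r'$ gives a circle bundle $W\to M$ with anti-self-dual curvature. Its Euler class is primitive, by (14) for $N'$.

The homotopy and Gysin sequences show that $W$ is simply connected with torsion-free homology, $b_2=r$ and $b_3=2(r+1)$. The classes in $H^2(W)$ and the stable tangent bundle of $W$ are pulled back from $M$, and $H^4(M)=0$. So $W$ is spin, and its cubic form and $p_1$ vanish. By Wall's theorem [Wa], these invariants determine $W$ up to diffeomorphism. Hence $W\cong\#_r(S^2\times S^4)\,\#_{r+1}(S^3\times S^3)$.

**The Chern connection.** We use [FGV, Theorem A]. It concerns a smooth $T^2$-orbibundle over a Ricci-flat K3 orbifold $X$, with anti-self-dual curvature forms $\Theta_1,\Theta_2$. It gives a solution whenever there is a stable bundle $\mathcal V$ of degree zero such that
$$\alpha'\Big(e(X)-c_2(\mathcal V)+\tfrac12c_1(\mathcal V)^2\Big)=\frac1{4\pi^2}\int_X\big(\|\Theta_1\|^2+\|\Theta_2\|^2\big).$$
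Take $\mathcal V$ to be the orbifold line bundle of Step 4. Its anti-self-dual connection makes it holomorphic of degree zero, and line bundles are stable. By (15), the bracket on the left exceeds $5-2$. So the condition holds for some $\alpha'>0$.

**Constant dilaton.** Let $\eta_1,\eta_2$ be the connection forms, with $d\eta_i=\Theta_i$. The Goldstein–Prokushkin structure [GP]
$$\omega=\omega_1+\eta_1\wedge\eta_2,\qquad\Omega=(\omega_2+i\omega_3)\wedge(\eta_1+i\eta_2)$$
satisfies $d\Omega=0$ and $d(\omega^2)=0$. It has constant dilaton and flux $H=\eta_1\wedge\Theta_1+\eta_2\wedge\Theta_2$.

Extend $D$ trivially to the vertical bundle, and let $j$ be the vertical complex structure. Put
$$A=D,\qquad\nabla=D+t\,\eta_1\otimes J_1+t'\,\eta_2\otimes j,\qquad 2t^2=t'^2=4/\alpha'.$$
Both connections are unitary and have curvature forms in $\Lambda^-\subset\mathfrak{su}(3)$, so they are instantons. As in §4,
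$$Q(\nabla)-Q(A)=2t^2\,\Theta_1\wedge\Theta_1+t'^2\,\Theta_2\wedge\Theta_2=\tfrac4{\alpha'}\,dH.\qquad∎$$
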